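# Exact Criterion for the Density Ditch Between Segregated Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the total density of two segregated condensates falls below both of its bulk values at their planar interface. The treatment is exact within Gross-Pitaevskii theory and allows arbitrary masses and repulsive couplings. Take $G_{11}\ge G_{22}$. Outside one explicit wedge of parameters, a ditch exists if and only if
$$G_{12}>\frac{m_1G_{11}+2m_2\sqrt{G_{11}G_{22}}}{m_1+2m_2},$$
and otherwise the total density is strictly monotone. The wedge requires healing lengths that differ by more than a factor of two, and one of its edges is the hard-wall wetting line. Inside it the ditch opens strictly earlier, at a threshold which we bound on both sides. We also find the continuously varying exponent with which the ditch opens, and bound the central density for identical condensates at every coupling.

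## 1. Introduction

Segregated binary condensates were predicted [1] and observed [2] in the late 1990s. Ao and Chui [3] divided them into a weakly and a strongly segregated phase by comparing a penetration depth with a healing length. They argued heuristically that the total density has a ditch at the interface only in the strong phase.

Barankov [4] found that a shallow ditch is present, for some parameters, already at first order in the distance from miscibility. Since then the interface has been expanded in several limits [5,6], described by a double-parabola approximation [7], and solved at special parameter values [7,8]. Its existence and the monotonicity of each component are proved in [9]. For identical condensates, uniqueness and pointwise bounds are proved in [10]. To our knowledge, no earlier work decides for a general mixture at finite coupling whether there is a ditch.

Here we answer that question. The difficulty is that the tail of the profile gives only a sufficient condition for a ditch. To control the whole profile we reduce the interface equations to first order, for all parameters, using two angles.

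We start from the energy
$$
H=\int d^3x\Big[\sum_{i=1,2}\Big(\frac{\hbar^2}{2m_i}|\nabla\psi_i|^2+\frac{G_{ii}}2|\psi_i|^4\Big)+G_{12}|\psi_1|^2|\psi_2|^2\Big],
$$
with $K=G_{12}/\sqrt{G_{11}G_{22}}>1$. The bulk densities have equal pressures, $G_{11}\rho_{10}^2=G_{22}\rho_{20}^2$, and the healing lengths are $\xi_i=\hbar/\sqrt{2m_iG_{ii}\rho_{i0}}$. We label the condensates so that $G_{11}\ge G_{22}>0$ and set
$$
r=\frac{\rho_{20}}{\rho_{10}}=\sqrt{\frac{G_{11}}{G_{22}}}\ge1,\qquad t=\frac{\xi_2}{\xi_1}=\sqrt{\frac{r\,m_1}{m_2}},\qquad \kappa=\sqrt{2(K-1)} .
$$

Write $\psi_1=\sqrt{\rho_{10}}\,u$ and $\psi_2=\sqrt{\rho_{20}}\,v$, and measure $z$ in units of $\sqrt2\,\xi_2$. The stationary equations become
$$
u''=t^2u(\kappa^2v^2-2n),\qquad v''=v(\kappa^2u^2-2n),\qquad n=1-u^2-v^2. \tag{1}
$$
An *interface* is a solution with $u'>0>v'$ that runs from $(u,v)=(0,1)$ at $z=-\infty$ to $(1,0)$ at $z=+\infty$. For every $\kappa,t>0$, an energy-minimizing connection between these states exists and is strictly monotone [9, Secs. 2 and 3]. Our results hold for every interface.

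## 2. Criterion and Shape of the Density Ditch

### 2.1 The criterion

Put $X=u^2$ and $Y=v^2$. The total density is
$$
\frac{\rho}{\rho_{10}}=X+rY=1+Y(r-\Sigma),\qquad \Sigma=\frac{1-X}{Y}=1+\frac nY . \tag{2}
$$
We say there is a *ditch* if $\rho<\rho_{10}$ somewhere, that is, if $\sup\Sigma>r$. Since Eq. (1) does not contain $r$, neither does $\Sigma$.

Define
$$
G_c=\frac{m_1G_{11}+2m_2\sqrt{G_{11}G_{22}}}{m_1+2m_2},\qquad \Sigma_\infty=\frac{Kt^2}{t^2-\kappa^2}\quad(\kappa<t). \tag{3}
$$
The inequality $G_{12}>G_c$ is equivalent to $Kt^2>r(t^2-\kappa^2)$. It therefore holds exactly when $\kappa\ge t$, or when $\kappa<t$ and $r<\Sigma_\infty$. The line $\kappa=t$ is the boundary between the two phases of Ref. [3].

The exceptional wedge is
$$
\mathcal W=\Big\{(\kappa,t):\ \frac2t<\kappa<\frac23\Big(t-\frac1t\Big)\Big\}. \tag{4}
$$
It contains no point with $t\le2$. We prove the following in Secs. 2.2–2.5.

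**Theorem.**

**(a)** If $G_{12}>G_c$, there is a ditch.

**(b)** If $G_{12}\le G_c$ and $(\kappa,t)\notin\mathcal W$, the total density decreases strictly from $\rho_{20}$ to $\rho_{10}$.

**(c)** If $(\kappa,t)\in\mathcal W$, there is a ditch if and only if $r<\Sigma_{\max}=\max\Sigma$, and
$$\Sigma_\infty<\Sigma_{\max}<2\Sigma_\infty-1 .$$

Thus the criterion $G_{12}>G_c$ is correct for every density ratio precisely when $(\kappa,t)\notin\mathcal W$. Part (a) can be anticipated from the tail formulas of Ref. [3]. The main content is in (b) and (c).

### 2.2 First-order form of the interface equations

Since $u,v$ converge and have bounded second derivatives, $u',v'\to0$ at both ends. The first integral of Eq. (1) is therefore
$$
u'^2/t^2+v'^2=n^2+\kappa^2u^2v^2. \tag{5}
$$
Wherever $n\le0$, Eq. (1) gives $u'',v''>0$ and hence $n''<0$. So $n$ has no nonpositive minimum, and $n>0$ everywhere. It follows that $\Sigma>1=\Sigma(-\infty)$.

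Let $p=u'/u>0$ and $q=-v'/v>0$. As $z\to+\infty$ we have $p\to0$ and $q'=q^2-\kappa^2+o(1)$. This forces $q\to\kappa$, since otherwise $q$ would blow up or become negative. Thus
$$
Y=\exp[-(2\kappa+o(1))z]. \tag{6}
$$

Now define
$$
\theta=\arctan\frac{u'}{t|v'|},\qquad \alpha=\arctan\frac{n}{\kappa uv},
$$
and the two angles
$$
\varphi=\theta+\alpha\in(0,\pi),\qquad \chi=\theta-\alpha\in(-\pi/2,\pi/2).
$$
By Eq. (5),
$$
u'/t=\kappa uv\sin\varphi-n\cos\varphi,\qquad -v'=\kappa uv\cos\varphi+n\sin\varphi . \tag{7}
$$
Differentiating the first relation and using Eq. (1) gives
$$
-v'\varphi'=t(\kappa^2uv^2-2un)-u'(\kappa v\sin\varphi+2u\cos\varphi)-v'(\kappa u\sin\varphi+2v\cos\varphi).
$$
By Eq. (7), the first two terms on the right add up to $-v'(\kappa tv\cos\varphi-2tu\sin\varphi)$. The factor $v'$ cancels, leaving
$$
\varphi'=(\kappa t+2)\,v\cos\varphi-(2t-\kappa)\,u\sin\varphi . \tag{8}
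$$
The same calculation with $t\to-t$ and $\varphi\to-\chi$ gives
$$
\chi'=(\kappa t-2)\,v\cos\chi+(2t+\kappa)\,u\sin\chi . \tag{9}
$$

Suppose that $\kappa t>2$ and $\chi(z_0)\ge0$. Then $\chi$ increases for $z>z_0$, with $\chi'\ge(2t+\kappa)u(z_0)\sin\chi$, and it leaves its range. The same reasoning excludes $\chi\le0$ when $\kappa t<2$, and $\chi\neq0$ when $\kappa t=2$. Hence $\chi$ has the sign of $2-\kappa t$ everywhere.

In terms of $S=Xp/(Yq)$, this reads
$$
\operatorname{sign}\Big[S-\frac t\kappa(\Sigma-1)\Big]=\operatorname{sign}(2-\kappa t),\qquad\text{while}\qquad \Sigma'=2q(\Sigma-S). \tag{10}
$$
On the line $\kappa t=2$, the identity $\chi\equiv0$ is the known Bogomolny system of a two-field kink model [11].

### 2.3 Interface profile I: the tail

**The case $\kappa\ge t$.** By Eq. (1), the bounded function $w=1-u$ satisfies $-w''+4t^2w\ge2Kt^2uY$. Inverting this operator gives
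$$
\frac{w(z)}{Y(z)}\ge\frac{Kt}2\int_0^\infty e^{-2ts}\,u(z-s)\frac{Y(z-s)}{Y(z)}\,ds .
$$
As $z\to\infty$ the integrand tends to $e^{2(\kappa-t)s}$. Fatou's lemma then gives $\Sigma\to\infty$, so there is a ditch for every $r$.

**From here until Sec. 2.7 we assume $\kappa<t$.**

First, $\varphi<\pi/2$. Indeed, Eq. (8) gives $\varphi'<0$ whenever $\varphi\ge\pi/2$. If this occurred anywhere, there would be a point $z_1$ with $\varphi(z_1)>\pi/2$. For all $z\le z_1$ we would have $\varphi'\le2v(z_1)\cos\varphi(z_1)<0$, and $\varphi$ would exceed $\pi$ farther to the left.

We may therefore define
$$
\eta=\frac uv\tan\varphi>0,\qquad R=\frac{u}{\cos\varphi}=\sqrt{X+\eta^2Y}.
$$
Equation (7) becomes
$$
p=\frac{t(\kappa\eta Y-n)}R,\qquad q=\frac{\kappa X+\eta n}R,\qquad\text{so that}\qquad \kappa R=q+\frac{\eta p}t . \tag{11}
$$
Equation (8) gives $\eta'=\eta(p+q)+R[2+\kappa t-(2t-\kappa)\eta]$. Eliminating $R$, we obtain
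$$
\kappa\eta'=2(t-\kappa)\,q\,(\eta_+-\eta)+(2t-\kappa)\frac{\eta p}{t}\,(\eta_--\eta), \tag{12}
$$
where
$$
\eta_+=\frac{2+\kappa t}{2(t-\kappa)},\qquad \eta_-=\frac{2+2\kappa t}{2t-\kappa}.
$$
Their difference is
$$
\eta_--\eta_+=\frac{\kappa\,\omega}{2(t-\kappa)(2t-\kappa)},\qquad \omega=2t^2-3\kappa t-2. \tag{13}
$$
The wedge is exactly the set where $\kappa t>2$ and $\omega>0$.

**The function $\eta$ stays in the closed interval between $\eta_+$ and $\eta_-$.** Call this interval $[a,b]$. We use $2t-\kappa>2(t-\kappa)$ and $R\ge\eta v$.

If $\eta(z_0)>b$, then Eqs. (11) and (12) give, for all $z\le z_0$,
$$\eta'\le-2(t-\kappa)v(z_0)\,\eta(\eta-b).$$
So $\eta$ blows up at a finite point to the left, which is impossible.

If $\eta(z_0)<a$, then for all $z\le z_0$,
$$\eta'\ge2(t-\kappa)v(z_0)\,\eta(a-\eta),$$
so $\eta\to0$ as $z\to-\infty$. Equation (8) can be written $\varphi'=v\cos\varphi\,[2+\kappa t-(2t-\kappa)\eta]$. Hence $\varphi'\ge v(z_1)\cos\varphi(z_1)>0$ on some half-line $z\le z_1$. This makes $\varphi$ negative far to the left, which is also impossible.

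In particular, $\eta$ is bounded, so $R\to1$ and, by Eq. (12), $\eta\to\eta_+$ as $z\to\infty$. Also $\Sigma$ is bounded, because $p>0$ means $\Sigma<1+\kappa\eta$.

Insert Eq. (11) into $\Sigma'=2q\Sigma-2Xp/Y$ and use $(t+\kappa)\Sigma_\infty=t(1+\kappa\eta_+)$. This gives
$$
\tfrac12R\,\Sigma'=(t+\kappa)X(\Sigma-\Sigma_\infty)+F,\qquad F=\eta\Sigma n-\kappa tX(\eta-\eta_+). \tag{14}
$$
Since $\Sigma$ is bounded, we can integrate from $+\infty$:
$$
\Sigma_\infty-\Sigma(z)=\int_z^\infty\frac{2F(s)}{R(s)}\exp\Big[-2(t+\kappa)\int_z^s\frac XR\Big]\,ds . \tag{15}
$$
As $F\to0$, we conclude that $\Sigma\to\Sigma_\infty$. There is thus a ditch whenever $r<\Sigma_\infty$. Together with the case $\kappa\geq t$, this proves **(a)**.

### 2.4 Interface profile II: monotonicity outside the wedge

We first compute $\Sigma''$ at a critical point of $\Sigma$. Put
$$
y=\frac1\Sigma,\qquad d=1-y,\qquad \zeta=\frac{1-X}X,\qquad d_\infty=1-\frac1{\Sigma_\infty}=\frac{\kappa^2(t^2+2)}{2Kt^2}.
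$$
Then $Y=y(1-X)$ and $n=d(1-X)$. At a critical point $p=\zeta q$, and Eq. (5) gives
$$\frac{q^2}X=\frac{d^2\zeta+\kappa^2y}{y+\zeta/t^2}.$$
Differentiating $1-X=\Sigma Y$ twice and using Eq. (1), we find at such a point
$$
Y\Sigma''=-X''-\Sigma Y''=-2(1-X)\Big\{\frac{q^2}X+X\big[t^2(\kappa^2y-2d)+\kappa^2-2d\zeta\big]\Big\}.
$$
Now use $X=1/(1+\zeta)$ and $t^2(\kappa^2y-2d)+2\kappa^2=2Kt^2(d_\infty-d)$. The result is
$$\Sigma''=-\frac{2X\Sigma}{y+\zeta/t^2}\,Q,$$
with
$$
Q=2K(d_\infty-d)\big[t^2(1-d)+2\zeta\big]+3\Big(d^2-\frac{\kappa^2}{t^2}\Big)\zeta+d\Big(d-\frac2{t^2}\Big)\zeta^2 . \tag{16}
$$
Moreover $S=\Sigma$ at a critical point, so Eq. (10) gives
$$
\operatorname{sign}(d-\kappa/t)=\operatorname{sign}(\kappa t-2). \tag{17}
$$

Three cases cover the complement of the wedge.

**Case 1: $\kappa t>2$ and $\omega\le0$.** Here $\eta\le\eta_+$, so $F>0$, and Eq. (15) gives $\Sigma<\Sigma_\infty$ everywhere. At any critical point we therefore have $d_\infty>d>\kappa/t>2/t^2$. All three terms of $Q$ are positive, so the point is a strict local maximum.

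After such a maximum, $\Sigma$ would need a local minimum in order to rise to $\Sigma_\infty$. Hence there is no critical point, and $\Sigma'>0$.

**Case 2: $\kappa t=2$.** Here $\Sigma_\infty=t/(t-\kappa)$, and Eq. (10) becomes the linear equation
$$\kappa\Sigma'=2q(t-\kappa)(\Sigma_\infty-\Sigma).$$
Since $\Sigma(-\infty)=1<\Sigma_\infty$, we again have $\Sigma'>0$.

**Case 3: $\kappa t<2$.** The identity
$$
d_\infty-\frac\kappa t=\frac{\kappa(t-\kappa)(\kappa t-2)}{2Kt^2}
$$
shows that $d_\infty<\kappa/t<2/t^2$. By Eqs. (16) and (17), any critical point with $d\ge d_\infty$ has $Q<0$ and is a strict local minimum. If $\Sigma\ge\Sigma_\infty$ anywhere, $\Sigma$ would attain a global maximum with $d\ge d_\infty$. So $\Sigma<\Sigma_\infty$ everywhere.

For $0<d<d_\infty$ and $\zeta>0$, consider
$$
\frac{Q}{\zeta(d_\infty-d)}=2K\Big[\frac{t^2(1-d)}\zeta+2\Big]-3\Big(\frac\kappa t+d\Big)\frac{\kappa/t-d}{d_\infty-d}-d\,\zeta\,\frac{2/t^2-d}{d_\infty-d}. \tag{18}
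$$
Both quotients with denominator $d_\infty-d$ on the right are positive and increasing in $d$. The whole expression is therefore strictly decreasing in $d$ and in $\zeta$.

Suppose $\Sigma$ decreased somewhere. Since it lies strictly between its two limits, it would have a local maximum at some $z_1$ and a lower local minimum at some $z_2>z_1$. Both $d$ and $\zeta$ are smaller at $z_2$. By Eq. (18), $Q(z_1)\ge0$ then implies $Q(z_2)>0$, which is impossible at a minimum.

So $\Sigma$ is nondecreasing. Being analytic and nonconstant, it is strictly increasing.

In all three cases, $\Sigma$ increases strictly to $\Sigma_\infty$. If $r\ge\Sigma_\infty$, both factors of $Y(r-\Sigma)$ in Eq. (2) are positive and strictly decreasing. This proves **(b)**.

### 2.5 Interface profile III: overshoot inside the wedge

We need the behavior of $F$ at large $z$. Let $g=(\eta-\eta_+)/Y$, so that
$$
F/Y=\eta\Sigma(\Sigma-1)-\kappa tXg .
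$$
The bound on $\eta$ gives $\omega g\ge0$. By Eq. (11), $p/Y\to t(1+\kappa\eta_+-\Sigma_\infty)=\kappa\Sigma_\infty$. Equations (12) and (13) then give
$$
g'=-\big[2(t-2\kappa)+o(1)\big]g+B+o(1),\qquad B=\frac{\kappa\,\eta_+\Sigma_\infty\,\omega}{2t(t-\kappa)} . \tag{19}
$$

**If $t>2\kappa$,** then $g\to B/[2(t-2\kappa)]$. We use the identities
$$
\Sigma_\infty-1=\frac{\kappa^2(t^2+2)}{2(t^2-\kappa^2)},\qquad 2(t-2\kappa)(t^2+2)-(t+\kappa)\omega=3(t-\kappa)(2-\kappa t)
$$
to obtain
$$
\frac FY\to\frac{3\kappa^2\eta_+\Sigma_\infty\,(2-\kappa t)}{4(t+\kappa)(t-2\kappa)} . \tag{20}
$$

**If $t\le2\kappa$ and $\omega\ne0$,** then for each $\delta>0$ we eventually have $(\omega g)'\ge-\delta\,\omega g+\omega B/2$, with $\omega B>0$. Hence $\omega g\to\infty$, and Eq. (19) gives $g'/g\to2(2\kappa-t)$. With Eq. (6),
$$
F=-\operatorname{sign}(\omega)\,\exp\big[-(2(t-\kappa)+o(1))z\big]. \tag{21}
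$$

In the wedge, $\kappa t>2$ and $\omega>0$, so in either case $F<0$ for all large $z$. Equation (15) shows that $\Sigma$ approaches $\Sigma_\infty$ from above. It therefore attains a maximum $\Sigma_{\max}>\Sigma_\infty$.

For the upper bound, we have $F>-\kappa tX(\eta_--\eta_+)$. Evaluating Eq. (14) at the maximum gives
$$
\Sigma_{\max}-\Sigma_\infty<\frac{\kappa t(\eta_--\eta_+)}{t+\kappa}=\frac{t\,\omega}{(2t-\kappa)(t^2+2)}\,(\Sigma_\infty-1)<\Sigma_\infty-1 . \tag{22}
$$
This proves **(c)** and completes the proof of the theorem. ∎

### 2.6 Depth of the ditch I: the opening exponent

Fix $(\kappa,t)$ with $\kappa<t$ outside the closure of $\mathcal W$. Let $D=1-\min\rho/\rho_{10}$ be the relative depth of the ditch, and put $\varepsilon=\Sigma_\infty-r$. We show that, as $\varepsilon\downarrow0$,
$$
D=\varepsilon^{\beta+o(1)},\qquad \beta=\max\Big\{2,\ \frac t{t-\kappa}\Big\}. \tag{23}
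$$

For $t\ge2$ one has $2/t\le t/2\le\frac23(t-1/t)$, and for $t<2$ both inequalities are strictly reversed. Outside the closed wedge it follows that $t>2\kappa$ implies $\kappa t<2$, while $t\le2\kappa$ implies $\omega<0$. Equations (6), (15), (20) and (21) then give
$$
\Sigma_\infty-\Sigma=Y^{\lambda+o(1)},\qquad \lambda=\min\{1,(t-\kappa)/\kappa\}.
$$

Since $\Sigma$ is increasing, the ditch is the half-line on which $\Sigma_\infty-\Sigma<\varepsilon$. This half-line recedes to $+\infty$ as $\varepsilon\to0$. On it,
$$Y(\Sigma-r)\le\varepsilon Y\le\varepsilon^{1+1/\lambda+o(1)}.$$
The point where $\Sigma_\infty-\Sigma=\varepsilon/2$ gives the matching lower bound. Since $1+1/\lambda=\beta$, Eq. (23) follows.

### 2.7 Depth of the ditch II: identical condensates

Let $t=r=1$ and allow any $\kappa>0$. The interface is unique up to translation [10], so we may take $u(z)=v(-z)$. We show that
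$$
\frac{\rho(0)}{\rho_{10}}\quad\text{lies between}\quad\frac2{2+\kappa}\quad\text{and}\quad\frac{8+2\kappa}{8+2\kappa+3\kappa^2}. \tag{24}
$$

Put $\nu=(u/v)\tan\chi$ and $\tilde R=u/\cos\chi\ge u$. As in Sec. 2.3, we have $q+\nu p=\kappa\tilde R$, and Eq. (9) becomes
$$
\nu'=p\,\nu(1-\nu)+2(1+\kappa)\tilde R\,(\nu-\nu_0),\qquad \nu_0=\frac{2-\kappa}{2+2\kappa}<1 .
$$
By Sec. 2.2, $\nu$ has the sign of $\nu_0$.

Suppose $|\nu|>|\nu_0|$ at some point. For $\nu\le1$, the first term does not oppose the second. For $\nu>1$, the first term is at least $-\kappa\tilde R(\nu-\nu_0)$, because $\nu p<\kappa\tilde R$. From that point on, therefore,
$$|\nu-\nu_0|'\ge(2+\kappa)\,u\,|\nu-\nu_0|.$$
Since $v$ decays only at the asymptotic rate $\kappa$, we get $|\tan\chi|\to\infty$. Equation (9) then gives $|\chi'|\to2+\kappa$, which is impossible for bounded $\chi$. So $\nu$ lies between $0$ and $\nu_0$.

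At $z=0$ we have $u=v$ and $\theta=\pi/4$. With $h=n/(\kappa u^2)$ evaluated there,
$$
\nu(0)=\frac{1-h}{1+h},\qquad \frac{\rho(0)}{\rho_{10}}=\frac2{2+\kappa h}.
$$
Thus $h$ lies between $1$ and $3\kappa/(4+\kappa)$, which is Eq. (24).

## 3. Estimates and discussion

In terms of scattering lengths, $t^4=m_1a_{11}/(m_2a_{22})$. The criterion $G_{12}>G_c$ is therefore exact at every mutual repulsion whenever $m_1a_{11}\le16\,m_2a_{22}$.

For two hyperfine states of $^{87}$Rb, take $a_{11}:a_{12}:a_{22}=1.03:1:0.97$ [2]. The threshold is then $K\approx1.010$, far below the value $K\approx1.5$ at which $\kappa=t$. These ratios give $K\approx1.0005$, so the mixture segregates with a monotone total density. The value $K=1.04$ adopted in Ref. [3] would give a ditch.

For identical condensates the ditch is always present. At the boundary $\kappa=t=1$, Eq. (24) shows that the central density is already between $2/3$ and $10/13$ of its bulk value. At $K=3$ both bounds equal the exact value $1/2$ [8]. As $K\to1$, the second bound behaves as $1-\frac34(K-1)$, in agreement with Barankov's expansion [4].

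The boundary $\kappa=t$ of Ref. [3] thus does not mark the appearance of the ditch. It is instead the line beyond which no mismatch of bulk densities can remove the ditch, and the line on which the exponent (23) diverges.

The upper edge of the wedge is $\sqrt{K-1}=\frac{\sqrt2}3(\xi_2/\xi_1-\xi_1/\xi_2)$. This is the hard-wall wetting line of Indekeu and Van Schaeybroeck ([12]; see Eq. (45) of [7]), although our problem has no wall and we have used no result on wetting. On this line $\eta\equiv t$, so Eq. (11) closes on $u$ and $v$. We claim no novelty for such reductions on special parameter lines, which are familiar from kink models [11,13]. The proof rests on the inequalities that Eqs. (8) and (9) give away from those lines.

Three limitations remain. We have no closed form for $\Sigma_{\max}$ inside the wedge. We have not shown that the ditch contains only one local minimum. Finally, the results concern a planar interface, and corrections from a finite trap are not estimated.

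## 4. Conclusion

Segregated condensates fall into two classes according to whether the total density has a ditch. Outside the wedge (4), the boundary between them is exactly $G_{12}=G_c$. The density is monotone below this value, and above it the ditch grows from the tail on the dilute side, generically with the exponent (23). Inside the wedge the ditch opens earlier and at a finite position, with a threshold bounded by Eq. (22).
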